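\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\DeclareMathOperator{\wcol}{wcol}

\title{$k$-$L(2,1)$-Labelling for Planar Graphs has a Sharp Complexity Threshold at $k=5\Delta/4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $L(2,1)$-labelling of span $k$ gives each vertex of a graph a label from $\{0,\dots,k\}$, so that labels differ by at least 2 at distance one and by at least 1 at distance two. Eggemann, Havet and Noble proved that deciding whether a planar graph has such a labelling is NP-complete for each $k\ge4$, using graphs of maximum degree $k-1$. We determine, up to an additive constant, how far the span must exceed the maximum degree $\Delta$ for the problem to become tractable. For large $k$, it is NP-complete if $k\le\frac54\Delta-5$ and polynomial if $k\ge\frac54\Delta+C$. The threshold is the same for $L(p,1)$-labellings and on every fixed surface. Our main tool shows that, in every class of bounded expansion, the least span of an $L(p,1)$-labelling is within $O(p)$ of the chromatic number of the square. The conjecture that planar graphs have $L(2,1)$-labellings of span $\frac32\Delta+O(1)$ follows.
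\end{abstract}

\section{Introduction}

Radio transmitters that are close to one another must be given well separated frequencies, drawn from as narrow a band as possible. Distance constrained labelling is a standard model for this task. For integers $p\ge q\ge1$, an \emph{$L(p,q)$-labelling} of a graph $G$ assigns integers to the vertices so that labels differ by at least $p$ at distance one and by at least $q$ at distance two. It has \emph{span} $k$ if all labels lie in $\{0,\dots,k\}$, and $\lambda_{p,q}(G)$ is the least possible span. The case $(p,q)=(2,1)$ has received the most attention since the work of Griggs and Yeh~\cite{GY}; see the survey~\cite{Cal}. An $L(1,1)$-labelling is a proper colouring of the square $G^2$, so $\lambda_{1,1}(G)=\chi(G^2)-1$.

For planar graphs of maximum degree $\Delta\ge8$, Wegner~\cite{Weg} conjectured that $\chi(G^2)\le\lfloor3\Delta/2\rfloor+1$, and he gave examples attaining this value. The corresponding conjecture for labellings, recorded in~\cite{EHN}, is that $\lambda_{2,1}(G)\le\frac32\Delta+O(1)$. Molloy and Salavatipour~\cite{MS} obtained $\frac53\Delta+O(1)$, and Havet, van den Heuvel, McDiarmid and Reed~\cite{HHMR} obtained $\frac32\Delta+o(\Delta)$. Very recently Lu and Wang~\cite{LW} proved Wegner's conjecture for large $\Delta$.

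On the algorithmic side, Fiala, Kloks and Kratochv\'{\i}l~\cite{FKK} showed that deciding whether $\lambda_{2,1}(G)\le k$ is NP-complete for each $k\ge4$. For planar graphs this was proved by Bodlaender \textit{et al.}~\cite{BKTL} for even $k\ge8$, and by Eggemann, Havet and Noble~\cite{EHN} for all $k\ge4$. Agrawal \textit{et al.}~\cite{AMNS} give the analogous result for colouring squares. When $k$ is part of the input, the problem is polynomial for trees~\cite{CK} but NP-complete for graphs of tree-width two~\cite{FGK}.

The reduction in~\cite{EHN} depends on vertices of degree $k-1$, which can only be labelled $0$ or $k$. It therefore concerns the smallest nontrivial span, $k=\Delta+1$. At the other extreme, the upper bounds above make the problem trivial once $k$ is a little larger than $\frac32\Delta$. We study the whole range in between.

\begin{problem}[Planar $(k,\Delta)$-$L(p,1)$-Labelling]\label{pro:main}
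\mbox{ }\\
Let the positive integers $p$, $k$ and $\Delta$ be fixed.\newline
Instance: A planar graph $G$ of maximum degree at most $\Delta$.\newline
Question: Does $G$ have an $L(p,1)$-labelling of span $k$?
\end{problem}

Our main result, Theorem~\ref{th:main}, is that for an absolute constant $C$ this problem is
\[
\text{NP-complete if }\ 8000p\le k\le\tfrac54\Delta-5,
\qquad
\text{polynomial if }\ k\ge\tfrac54\Delta+Cp.
\]
As far as we know, hardness was not previously established for planar graphs with $k\ge(1+\varepsilon)\Delta$ and $\Delta$ large. Our constant $C$ is very large, and we do not settle the $O(p)$ values of $k$ between the two ranges.

The polynomial case rests on a result of wider scope, Theorem~\ref{th:transfer}. In every class of bounded expansion, and so in every proper minor-closed class,
\[
q\,(\chi(G^2)-1)\le\lambda_{p,q}(G)\le q\,\chi(G^2)+O(p).
\]
Thus every bound on the chromatic number of squares in such a class carries over to $L(p,q)$-labellings with only an additive loss. We also prove the conjectured bound on $\lambda_{2,1}$, in the optimal form $\lambda_{2,1}(G)\le\lfloor3\Delta/2\rfloor$ for large $\Delta$ (Corollary~\ref{cor:wegner}).

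Several ideas come from earlier work. Vertices with two neighbours of large degree are treated as the edges of a multigraph in~\cite{HHMR}. Lu and Wang~\cite{LW} deal separately with the dense triangles of this multigraph, recolouring near them, and we do so too. Forcing colours by means of cliques that use every colour is a familiar device, used for squares in~\cite{AMNS}.

After some preliminaries, we compare labellings with colourings in Section~\ref{sec:transfer}. The polynomial case is proved in Section~\ref{sec:poly}. The NP-complete case is proved in Section~\ref{sec:hard}, which can be read independently.

\section{Preliminary results}

We write $N[v]$ for the closed neighbourhood of $v$, and $N[T]$ for the union of the sets $N[v]$ with $v\in T$. Consecutive vertices of a walk are allowed to coincide. Sparsity will be measured by the following parameters of Kierstead and Yang~\cite{KY}.

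\begin{definition}
Let the vertices of $G$ be linearly ordered. Then $W_r[v]$ is the set of vertices $u$ for which some walk of length at most $r$ from $v$ to $u$ contains no vertex smaller than $u$. The \emph{weak $r$-colouring number} $\wcol_r(G)$ is the minimum, over all orders, of $\max_v|W_r[v]|$.
\end{definition}

Zhu~\cite{Zhu} showed that a class has \emph{bounded expansion} if and only if $\wcol_r$ is bounded on it for every $r$, and this may be taken as the definition. Every class excluding a fixed minor has this property; see~\cite{HOQRS} for explicit bounds.

We need a classical theorem of Goldberg~\cite{Gol}. It is also a special case of the Goldberg--Seymour conjecture, proved in~\cite{CJZ}.

\begin{theorem}\label{th:goldberg}
Let $M$ be a loopless multigraph of maximum degree at most $D$, and let $\kappa\ge\frac54D+1$ be an integer. If no three vertices of $M$ span more than $\kappa$ edges, then $M$ has a proper edge-colouring with $\kappa$ colours.
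\end{theorem}

Planar graphs have no $K_{3,3}$ minor, and the graphs on any fixed surface have no $K_{3,t}$ minor for some $t$. We use this through the next lemma.

\begin{lemma}\label{le:ball}
Let $u,b,c$ be distinct vertices of a graph $G$ with no $K_{3,t}$ minor.
\begin{enumerate}
\item[(i)] $|N[u]\cap N[b]\cap N[c]|\le t+2$.
\item[(ii)] For $r\ge1$, at most $rt$ common neighbours of $b$ and $c$ lie within distance $r$ of $u$ in $G-\{b,c\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds because $u,b,c$ have fewer than $t$ common neighbours. For (ii), take a breadth-first search tree of $G-\{b,c\}$ from $u$, and keep only the paths from $u$ to the vertices in question. Every leaf other than $u$ is adjacent to $b$ and $c$. If there were $t$ such leaves, contracting the rest of the tree would give a $K_{3,t}$ minor. So the tree has at most $1+r(t-1)\le rt$ vertices.
\end{proof}

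Finally we describe the only obstruction that occurs above the threshold.

\begin{definition}
For a set $T$ of three vertices, let $Q(T)=\{x:|N[x]\cap T|\ge2\}$. Let $\tau(G)$ be the largest size of such a set $Q(T)$, or $0$ if $G$ has fewer than three vertices.
\end{definition}

\begin{lemma}\label{le:tau}
If $G$ has maximum degree at most $\Delta$, then $\tau(G)\le\lambda_{p,1}(G)+1$ and $\tau(G)\le\lfloor3\Delta/2\rfloor+1$.
\end{lemma}

\begin{proof}
Any two vertices of $Q(T)$ are within distance two, which gives the first inequality. For the second, note that $\sum_x|N[x]\cap T|\le3\Delta+3$. Each vertex of $Q(T)$ contributes at least $2$ to this sum. Some vertex of $T$ has even degree in $G[T]$, and so contributes $1$ or $3$. Hence $2|Q(T)|+1\le3\Delta+3$.
\end{proof}

\section{$\lambda_{p,1}(G)\le\chi(G^2)+O(p)$ for sparse graphs}\label{sec:transfer}

In this section we turn a colouring into a labelling. For use in Section~\ref{sec:poly}, we allow the colouring to ignore a bounded number of the members of each neighbourhood.

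\begin{proposition}\label{prop:main}
For all positive integers $w$ and $g$ there is an integer $C(w,g)$ with the following property. Let $G$ be an ordered graph with $|W_6[v]|\le w$ for all $v$. Suppose that each vertex $x$ has sets $J(x)\subseteq I(x)\subseteq N[x]$ such that
\begin{itemize}
\item $x\in I(x)$, the smallest vertex of $I(x)$ lies in $J(x)$, and no vertex of $J(x)$ is larger than $x$;
\item no vertex lies in more than $g$ of the sets $I(x)\setminus J(x)$.
\end{itemize}
Let $\varphi:V(G)\to\{0,\dots,\kappa-1\}$ give different colours to any two vertices whose sets $J$ meet. Then for every $p\ge1$ there is a map $f:V(G)\to\{0,\dots,\kappa+C(w,g)p\}$ such that any two vertices whose sets $I$ meet have different labels, and the labels of adjacent vertices differ by at least $p$.
\end{proposition}

We redistribute the colours of $\varphi$, first within small groups of similar vertices and then within larger ones. A sparse set of vertices will be \emph{discarded}, and these receive new labels at the end.

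\subsection{The labelling procedure}

The \emph{root} $\rho(x)$ of a vertex $x$ is the smallest vertex of $I(x)$. Vertices with the same root have different colours under $\varphi$, and they will receive different labels.

The \emph{word} of $x$ lists, in increasing order, the vertices of $W_3[x]$ that are at least $\rho(x)$, with those in $J(x)$ \emph{marked}. It starts with $\rho(x)$, ends with $x$, contains all of $J(x)$, and has length at most $w$. A \emph{node} is a nonempty initial segment of a word, together with its marks. The \emph{parent} of a node of length at least two is obtained by deleting the last letter. If a node ends with $u$, then all its letters lie in $W_6[u]$. Therefore
\begin{equation}\label{eq:nodes}
\text{at most $3^w$ nodes end with any given vertex.}
\end{equation}

We say that giving the label $\alpha$ to $x$ \emph{hits} a vertex $y$ if $\rho(y)>\rho(x)$, $\varphi(y)=\alpha$ and $J(x)\cap J(y)\ne\emptyset$.

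The procedure has one stage for each vertex $v$, in increasing order. Stage $v$ treats the nodes that start with $v$, in order of decreasing length. A node $\nu$ holds equally many vertices and colours. These are the vertices and colours left over at its children, together with $x$ and $\varphi(x)$ if $\nu$ is the whole word of a vertex $x$ that has not been discarded. As long as possible, we choose an unlabelled vertex $x$ and an unused colour $\alpha$ held by $\nu$ such that giving $\alpha$ to $x$
\begin{enumerate}
\item[(a)] violates none of the requirements on $f$ with a vertex already labelled, and
\item[(b)] hits no vertex whose root is a letter of $\nu$.
\end{enumerate}
We label $x$ with $\alpha$ and discard all vertices that are hit. These belong to later stages. When no such pair remains, the remaining vertices and colours are \emph{left over} at $\nu$. They pass to the parent of $\nu$ if there is one, and otherwise the vertices are discarded.

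Put $h_{w+1}=0$ and $h_j=2w^2(g+3^wh_{j+1})+wg+4pw^2$ for $1\le j\le w$. Then $h_w\le\dots\le h_1$, and $h_1/p$ is bounded in terms of $w$ and $g$.

\begin{lemma}\label{le:left}
At most $h_j$ vertices are left over at any node of length $j$.
\end{lemma}

\begin{proof}
We use downward induction on $j$. Let $\nu$ have length $j$ and start with $v$. Let $A$ and $P$ be the sets of vertices and colours left over at $\nu$. Put $n=|A|=|P|$ and $h=g+3^wh_{j+1}$. We begin with two observations.

\emph{(1) If $b$ is not a marked letter of $\nu$, then $b\in I(x)$ for at most $h$ vertices $x\in A$.} At most $g$ of them have $b\notin J(x)$. If $b\in J(x)$, then $b$ comes after $\nu$ in the word of $x$, so $x$ was left over at a longer node ending with $b$. Now use~\eqref{eq:nodes} and induction.

\emph{(2) Let $\alpha\in P$, and suppose that $J(y)$ contains a marked letter $b$ of $\nu$. Then $y$ has not been labelled $\alpha$, and if $\rho(y)\ne v$ then $\varphi(y)\ne\alpha$.} We have $\alpha=\varphi(x')$ for a vertex $x'$ whose word starts with $\nu$ and which was not discarded before stage $v$. As $b\in J(x')$, the second claim follows. For the first, $\alpha$ has not been used in stage $v$, and giving it to $y$ in an earlier stage would have hit $x'$.

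Each of the $n^2$ pairs $(x,\alpha)\in A\times P$ fails (a) or (b). We count the failures.

Suppose that (b) fails because of a vertex $y$, with $b\in J(x)\cap J(y)$. Given $\alpha$, there are at most $w$ choices for $\rho(y)$, and these determine $y$. There are then at most $w$ choices for $b$. By (2), $b$ is not a marked letter of $\nu$, so by (1) there are at most $h$ choices for $x$. This accounts for at most $w^2hn$ pairs.

Suppose that (a) fails because of a labelled vertex $y$. If $f(y)=\alpha$ and $I(y)$ contains a marked letter $b$ of $\nu$, then $b\in I(y)\setminus J(y)$ by (2). This happens for at most $wg$ colours $\alpha$, and so for at most $wgn$ pairs.

In every other case one of the following holds. Either $x$ and $y$ are adjacent and $|f(y)-\alpha|<p$, and we put $b=x$. Or $f(y)=\alpha$ and some $b\in I(x)\cap I(y)$ is not a marked letter of $\nu$. Consider the smallest vertex of the walk $x,b,y$.

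If it is $y$, then $y\in W_2[x]$. This accounts for at most $(2p-1)wn$ pairs.

Otherwise it lies in $I(x)$, so all of $x,b,y$ are at least $v$. Since $y$ is labelled, $\rho(y)\le v$, and the walk $v,x,b,y,\rho(y)$ shows that $\rho(y)\in W_4[v]$. Hence each label appears on at most $w$ such vertices $y$. If the smallest vertex is $x$, then $x\in W_2[y]$, which gives at most $(2p-1)w^2n$ pairs. If it is neither $x$ nor $y$, then $f(y)=\alpha$ and $b\in W_1[y]$, which by (1) gives at most $w^2hn$ pairs.

Adding these bounds gives $n^2\le(2w^2h+wg+4pw^2)n=h_jn$.
\end{proof}

\begin{lemma}\label{le:discard}
Every vertex $b$ lies in $I(y)$ for at most $2w3^wh_1$ discarded vertices $y$.
\end{lemma}

\begin{proof}
We first count the discarded vertices with a given root $u$. At most $h_1$ are discarded in stage $u$. Any other such vertex $y$ was hit when some vertex $x$ was labelled at some node $\nu$. Take $c\in J(x)\cap J(y)$. The walk $x,c,y,u$ shows that $u\in W_3[x]$, and $u>\rho(x)$. So $u$ is a letter of the word of $x$. By (b) it is not a letter of $\nu$, so $x$ was left over at a node ending with $u$. By~\eqref{eq:nodes} and Lemma~\ref{le:left}, there are at most $3^wh_1$ such vertices $x$, and each hits at most one vertex with root $u$. Hence at most $2\cdot3^wh_1$ discarded vertices have root $u$.

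If $b\in I(y)$, then the walk $b,y,\rho(y)$ shows that $\rho(y)\in W_2[b]$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Run the procedure, which uses only labels below $\kappa$. Then label the discarded vertices greedily in increasing order, using labels from $\kappa+p-1$ upwards. Suppose that a discarded vertex $y<x$ restricts the label of $x$. Either $y\in W_2[x]$, or $I(x)\cap I(y)$ contains a vertex $b<y$, in which case $b\in W_1[x]$. Vertices of the first kind exclude at most $(2p-1)w$ labels. By Lemma~\ref{le:discard}, the others exclude at most $2w^23^wh_1$ labels. Both numbers are at most $p$ times a function of $w$ and $g$.
\end{proof}

\subsection{Summary}

\begin{theorem}\label{th:transfer}
For every class of bounded expansion there is a constant $C$ such that, for every graph $G$ in the class and all integers $p\ge q\ge1$,
\[
q\,(\chi(G^2)-1)\le\lambda_{p,q}(G)\le q\,\chi(G^2)+Cp.
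\]
The constant depends only on a bound for $\wcol_6(G)$.
\end{theorem}

\begin{proof}
If $f$ is an $L(p,q)$-labelling, then $\lfloor f/q\rfloor$ is a proper colouring of $G^2$. This gives the lower bound. For the upper bound, take $w=g=\wcol_6(G)$ and an order attaining it. Let $I(x)=N[x]$ and $J(x)=\{b\in N[x]:b\le x\}$, and let $\varphi$ be an optimal colouring of $G^2$. Proposition~\ref{prop:main} gives an $L(\lceil p/q\rceil,1)$-labelling. Multiply all its labels by $q$ and note that $q\lceil p/q\rceil\le2p$.
\end{proof}

A single edge shows that the error must have order at least $p$. On graphs of bounded tree-width, $\chi(G^2)$ can be computed in polynomial time~\cite{ZKN}. So on these graphs $\lambda_{2,1}$ can be approximated to within an additive constant, although computing it exactly is NP-hard~\cite{FGK}.

\section{Planar $k$-$L(p,1)$-labelling is polynomial for $k\ge\frac54\Delta+Cp$}\label{sec:poly}

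Fix $t$, and let $G$ be a graph with no $K_{3,t}$ minor and maximum degree at most $\Delta$. Suppose that $\tau(G)\le k+1$ and $k\ge\frac54\Delta+Cp$, where $C$ is large in terms of $t$. We construct an $L(p,1)$-labelling of span $k$.

Order the vertices so that $|W_{20}[v]|\le w$ for all $v$, where $w$ depends only on $t$. Put $D=\Delta+1$ and $\kappa=k-C_0p$, where $C_0$ is a constant specified in Section~\ref{sec:first}. By the choice of $C$, we may assume that
\[
\kappa\ge\tfrac54D+C'p,
\]
with $C'$ as large as we wish. The constant $C_0$ and the constants hidden in $O(\cdot)$ depend only on $t$.

\subsection{Heavy triples}

A set $T$ of three vertices is \emph{heavy} if $|Q(T)|>\kappa$. For $u\in T$ put
\[
Q_u=Q(T)\setminus N[u],\qquad R_u=N[u]\setminus Q(T),\qquad R(T)=N[T]\setminus Q(T).
\]
The three sets $Q_u$ are disjoint, and the three sets $R_u$ partition $R(T)$.

\begin{lemma}\label{le:heavy}
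Heavy triples are pairwise disjoint. If $T$ is heavy and $u\in T$, then $|R(T)|\le D/2-2C'p$ and $|Q_u|\ge|R_u|+D/4$.
\end{lemma}

\begin{proof}
The inequalities follow from $2|Q(T)|+|R(T)|\le3D$ and from $|Q_u|=|Q(T)|-|N[u]|+|R_u|$.

Suppose that a different heavy triple $T'$ meets $T$. There are exactly two pairs $(u,u')$ with $u\in T\cap T'$ and $u'\in T'\setminus T$. The second inequality, applied to $T'$, shows that the two sets $N[u]\cap N[u']$ together contain at least $D/2$ vertices. All of these lie in $N[T]$, and by Lemma~\ref{le:ball}(i) only $O(1)$ of them lie in $Q(T)$. This contradicts the first inequality.
\end{proof}

If there is a heavy triple, then $D\ge4C'p$ is large. Any two vertices of a heavy triple have at least $D/4-2$ common neighbours, and at most $w$ of these are smaller than the larger of the two. So the two vertices are joined by a path of length two whose middle vertex is larger than both, and which avoids any other given heavy triple. We call such a path a \emph{link}. We write $T'<T$ if $\min T'<\min T$.

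Form $G^+$ from $G$ by adding, for each heavy triple $T$, all edges between $T$ and $N[T]$. An edge added for $T$ can be replaced by a link of $T$ and at most one edge of $G$. Put $\pi(u)=\min T$ if $u$ lies in a heavy triple $T$, and $\pi(u)=u$ otherwise. Let $\prec$ order the vertices by the value of $\pi$, with ties broken by $<$.

\begin{lemma}\label{le:plus}
In $G^+$ with the order $\prec$, every set $W_6[v]$ has at most $3w$ vertices.
\end{lemma}

\begin{proof}
Take a walk in $G^+$ of length at most $6$ from $v$ to $u$, on which $u$ is smallest under $\prec$. Replace the added edges as above, and continue from $u$ to $\pi(u)$ by a link if necessary. This gives a walk in $G$ of length at most $20$ on which $\pi(u)$ is smallest under $<$. So there are at most $w$ choices for $\pi(u)$.
\end{proof}

Let $T=\{u,b,c\}$ be heavy. A vertex $x\in Q_u\setminus T$ is \emph{free for $T$} if
\begin{enumerate}
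\item[(F1)] every vertex within distance $10$ of $x$ in $G-\{b,c\}$ is different from $u$ and larger than $\min T$;
\item[(F2)] $x$ has at most $360w$ neighbours in $G^+$ that belong to $N[T]$.
\end{enumerate}
Let $F(T)$ be the set of vertices that are free for $T$, and put $F_u=F(T)\cap Q_u$. For $x\in F(T)$, let $B_r(x)$ be the set of vertices within distance $r$ of $x$ in $G-T$.

\begin{lemma}\label{le:free}
Let $T$ be heavy.
\begin{enumerate}
\item[(i)] $|Q(T)\setminus F(T)|\le D/10$, and $|F_u|\ge|R_u|+D/8$ for each $u\in T$.
\item[(ii)] If $x\in F(T)$ and a heavy triple $T'$ meets $B_8(x)$, then $T<T'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Only $O(1)$ vertices of $Q(T)$ lie in $T$ or in none of the sets $Q_u$. Suppose that $x\in Q_u\setminus T$ fails (F1). Then in $G-\{b,c\}$ it is within distance $10$ either of $u$ or of a vertex $z<\min T$. In the latter case take $z$ to be the first such vertex on a path from $x$. Going from $\min T$ to $b$ by a link if necessary, and then through $x$ to $z$, shows that $z\in W_{13}[\min T]$. By Lemma~\ref{le:ball}(ii), at most $10t(w+1)$ vertices of $Q_u$ fail (F1).

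By Lemma~\ref{le:plus}, the at most $3D$ vertices of $N[T]$ span at most $9wD$ edges of $G^+$. So at most $D/20$ vertices fail (F2). Together with Lemma~\ref{le:heavy}, this proves (i).

In (ii), a link of $T'$ shows that $\min T'\in B_{10}(x)$, and (F1) applies.
\end{proof}

In particular, a vertex of $N[T']$ can be free for $T$ only if $T\le T'$. So no vertex is free for two triples.

\subsection{Labelling the vertices that are not free}\label{sec:first}

We will deal with the heavy triples in increasing order. A triple is \emph{pending} until its free vertices have been labelled. A partial labelling with labels in $\{0,\dots,k\}$ is \emph{good} if its labelled vertices satisfy the following \emph{constraints}.
\begin{enumerate}
\item[(G1)] Labels are different at distance at most two in $G$, and differ by at least $p$ on adjacent vertices.
\item[(G2)] If $T$ is pending, then the labels on $N[T]$ are all different. A label on $T$ differs by at least $p$ from every other label on $N[T]$, and by at least $2p$ from every other label on $T$.
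\end{enumerate}
Each constraint asks that two labels differ by at least $1$, $p$ or $2p$. If it asks for more than $1$, then the two vertices are adjacent in $G^+$.

\begin{lemma}\label{le:first}
There is a constant $C_1$, independent of $C_0$, such that the vertices that are not free have a good labelling with labels at most $\kappa+C_1p$, when all heavy triples are pending.
\end{lemma}

\begin{proof}
We apply Proposition~\ref{prop:main} to $G^+$ with the order $\prec$. Put $I(x)=\{x\}$ if $x$ is free, and $I(x)=\{x\}\cup\pi(N[x])$ otherwise, where neighbourhoods are taken in $G$. Let $J(x)$ consist of the two smallest members of $\{b\in I(x):b\preceq x\}$, or of $x$ alone if this set is $\{x\}$.

By Lemma~\ref{le:ball}(i), any three distinct vertices lie together in at most $3+27(t+2)$ of the sets $I(x)$. Suppose that $b\in I(x)\setminus J(x)$. Then either $x\prec b$ and $x\in W_1[b]$, or $J(x)$ is a pair of vertices of $W_2[b]\setminus\{b\}$, where these sets refer to $G^+$ and $\prec$. So each $b$ lies in at most $g=O(1)$ of the sets $I(x)\setminus J(x)$.

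Form a multigraph $M$ with one edge for each vertex $x$ of $G$. This edge joins the two members of $J(x)$, or joins $x$ to a new vertex of degree one if $J(x)=\{x\}$. We check the hypotheses of Theorem~\ref{th:goldberg}.

If $b$ lies in no heavy triple, then the edges of $M$ at $b$ come from $N[b]$. If $b=\min T$ for a heavy $T$, then they come from $N[T]\setminus F(T)$, which has at most $D/2+D/10$ vertices. The other vertices of $T$ have degree at most one in $M$. Hence $M$ has maximum degree at most $D$.

Now let $S$ be a set of three vertices of $M$. If one of them has degree at most one, then $S$ spans at most $D+1\le\kappa$ edges, so assume not. Suppose that $S$ contains $a=\min T$ for a heavy $T$. An edge from $a$ to another vertex $b$ of $S$ comes either from $R(T)$ or from a vertex $x\in Q(T)$ with $b\in I(x)$. As $b\notin T$, Lemma~\ref{le:ball}(i) allows only $O(1)$ vertices of the second kind. So $S$ spans at most $\frac12(D/2+O(1)+2D)\le\kappa$ edges. In the remaining case $S$ meets no heavy triple. Then its edges come from $Q(S)$, and $|Q(S)|\le\kappa$ because $S$ is not heavy.

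So $M$ has a proper edge-colouring with $\kappa$ colours, which we take as $\varphi$. Apply Proposition~\ref{prop:main} with $2p$ in place of $p$, so that $C_1=2C(3w,g)$, and erase the labels of the free vertices. Labels on adjacent vertices of $G^+$ differ by at least $2p$. Two labelled vertices in the same set $N[u]$, or in the same set $N[T]$ with $T$ heavy, have intersecting sets $I$. Thus (G1) and (G2) hold.
\end{proof}

Put $m=162tw+1$ and $C_0=C_1+8m$. The labels from $\kappa+C_1p+1$ to $k$ are still unused. We divide them into $m$ \emph{blocks} of $8p$ consecutive labels.

\subsection{Labelling the free vertices}

Let $T$ be the smallest pending triple and put $F=F(T)$. Suppose that we have a good labelling $f$ of all the vertices except those that are free for a pending triple. By the remark after Lemma~\ref{le:free}, all of $N[T]\setminus F$ is labelled.

From now on $T$ no longer counts as pending. Using a link where necessary, we see that
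\begin{equation}\label{eq:walk}
\parbox{0.85\textwidth}{two vertices that share a constraint are joined in $G$ by a walk of length at most $4$ with no internal vertex in $T$, unless the constraint is only that they have a common neighbour in $T$.}
\end{equation}

\begin{lemma}\label{le:insert}
The vertices of $F$ can be given labels from $\{0,\dots,k\}$ so that every constraint between two vertices of $N[T]$ is satisfied.
\end{lemma}

\begin{proof}
Let $L$ be the set of labels not used on $Q(T)\setminus F$. Since $|Q(T)|\le k+1$, we have $|L|\ge|F|$. For $u\in T$, let $Z_u$ consist of the labels on $R_u$ and the labels that differ from $f(u)$ by less than $p$. These three sets are disjoint, because (G2) held for $T$. Also $|Z_u|\le|R_u|+2p\le|F_u|$ by Lemma~\ref{le:free}. So we can partition $L$ into three sets $L_u$ with $L\cap Z_u\subseteq L_u$ and $|L_u|\ge|F_u|$.

Label each set $F_u$ injectively from $L_u$. Call an edge of $G^+$ between $F$ and $N[T]\setminus T$ \emph{bad} if its labels differ by less than $2p$. Choose the labelling with as few bad edges as possible. An exchange argument in the style of Sauer and Spencer~\cite{SS} shows that there are none.

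Suppose that $x\in F_u$ lies on a bad edge, and let $H$ be the subgraph of $G^+$ induced by $N[T]\setminus T$. We look for $x'\in F_u$ such that $f(x')$ differs by at least $2p$ from the label of every neighbour of $x$ in $H$, and $f(x)$ differs by at least $2p$ from the label of every neighbour of $x'$ in $H$. By (F2), the first condition excludes $O(p)$ vertices $x'$. These include $x$ and its neighbours in $H$. For the second condition, each label is used at most twice on $N[T]$, so at most $8p$ vertices of $H$ have a label within $2p-1$ of $f(x)$. Every edge of $H$ can be replaced by a walk of length at most $3$ in $G-T$. So by Lemma~\ref{le:ball}(ii) each of these vertices has at most $3t$ neighbours in $F_u$. As $|F_u|\ge D/8$, a suitable $x'$ exists. Exchanging the labels of $x$ and $x'$ reduces the number of bad edges, a contradiction.

Now let $T=\{u,b,c\}$, $x\in F_u$ and $y\in N[T]\setminus\{x\}$. By (F1) and~\eqref{eq:walk}, $x$ shares no constraint with a vertex of $R_u$, and any constraint between $x$ and $u$ asks only for different labels. If $y\notin R_u$, then $f(x)\ne f(y)$ by the choice of $L_u$. It remains to consider constraints that ask for a difference larger than $1$. If $y\notin T$, then such a constraint holds because there are no bad edges. If $y\in\{b,c\}$, then it asks for at most $p$, because $x$ and $y$ are not in the same heavy triple. It holds since $f(x)\notin Z_b\cup Z_c$.
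\end{proof}

Constraints may still be violated between $F$ and vertices outside $N[T]$. We repair them for each $x\in F$ in turn, without changing any label on $N[T]$.

Let $Y$ be the set of labelled vertices that violate a constraint with $x$. Their labels differ from $f(x)$ by less than $2p$. As $Y\cap N[T]=\emptyset$, it follows from~\eqref{eq:walk} that $Y\subseteq B_4(x)$, and that every vertex sharing a constraint with a vertex of $Y$ lies in $B_8(x)\cup T$. Choose a block $\{\beta,\dots,\beta+8p-1\}$ that contains no label of a vertex of $B_8(x)\cup T$, and add $\beta+4p-f(x)$ to every label on $Y$. Constraints within $Y$ were satisfied, and they remain so. The new labels lie in the block and differ by at least $2p$ from every label outside it. So this \emph{shift} removes all violations at $x$ and creates none.

\begin{lemma}\label{le:block}
A suitable block always exists.
\end{lemma}

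\begin{proof}
A vertex $y$ can have a label in a block for only two reasons. Either $y$ is a free vertex $x'$ labelled by Lemma~\ref{le:insert}, or $y$ was moved by the shift made for a free vertex $x'$. In both cases $y\in B_4(x')$, and $x'\in F(T')$ for some $T'\le T$. Each $x'$ is responsible for at most two blocks. We count the vertices $x'$ for which $B_4(x')$ meets $B_8(x)\cup T$.

If $T'=T$, then $x'\in B_{12}(x)$. By Lemma~\ref{le:ball}(ii) there are at most $36t$ such vertices.

Suppose that $T'<T$, and put $a=\min T$. By Lemma~\ref{le:free}(ii), $B_8(x)$ avoids $T'$. So every vertex of $B_8(x)\cup T$ is joined to $a$ by a walk of length at most $11$ that avoids $T'$ and has no vertex smaller than $a$. Hence $x'$ is within distance $15$ of $a$ in $G-T'$. By Lemma~\ref{le:ball}(ii), this leaves at most $45t$ choices for $x'$ once $T'$ is given. Continue the walk from $x'$ to $\min T'$ in at most three steps. By (F1) for $x'$, the result shows that $\min T'\in W_{18}[a]$. So there are at most $w$ choices for $T'$.

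At most $2(36t+45tw)<m$ blocks are therefore excluded.
\end{proof}

After all the shifts the labelling is good again, and we move on to the next triple.

\subsection{Summary}

When no triple is pending, every vertex is labelled and (G1) holds. Together with Lemma~\ref{le:tau}, this gives the following characterisation.

\begin{theorem}\label{th:poly}
For every $t$ there is a constant $C$ with the following property. Let $G$ have no $K_{3,t}$ minor and maximum degree at most $\Delta$, let $p\ge1$, and let $k\ge\frac54\Delta+Cp$. Then $G$ has an $L(p,1)$-labelling of span $k$ if and only if $\tau(G)\le k+1$.
\end{theorem}

This condition can be tested in polynomial time by examining all triples, even if $p$, $k$ and $\Delta$ are part of the input. The second inequality of Lemma~\ref{le:tau} also gives the following.

\begin{corollary}\label{cor:wegner}
With $G$ and $C$ as in Theorem~\ref{th:poly}, we have $\lambda_{p,1}(G)\le\frac32\Delta+Cp+1$. If $\Delta\ge4Cp+2$, then $\lambda_{p,1}(G)\le\lfloor3\Delta/2\rfloor$.
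\end{corollary}

Wegner's examples show that the last bound is best possible. For planar graphs and $p=1$, it is the theorem of Lu and Wang~\cite{LW}.

\section{Planar $k$-$L(p,1)$-labelling is NP-complete for $k\le\frac54\Delta-5$}\label{sec:hard}

Fix $p\ge1$ and $k\ge8000p$. Put $s=2p-1$, and let $n=k+1$ be the number of labels. We build a planar gadget of maximum degree about $\frac45k$ that carries two labels across one another.

\subsection{The crossing gadget}

The gadget is shown in Fig.~\ref{fig:gadget}. Its \emph{skeleton} has vertices $a,b,c,d,e,x,y,z$ and edges
\[
ab,\ ac,\ ad,\ ae,\ bd,\ ce,\ zd,\ ze,\ xb,\ xd,\ xz,\ yc,\ ye,\ yz.
\]
Put $S=\{a,b,c,d,e\}$. For $u\in S$ choose integers $\ell_u\ge\lfloor n/5\rfloor-1$ with sum $n-5$. A \emph{$uv$-filler} is a new vertex adjacent to $u$ and $v$ only. We add fillers in the following numbers.
\[
\begin{array}{c|cccccc}
\text{pair}&ac&ab&ae&ad&bc&de\\\hline
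\text{fillers}&\ell_b&\ell_c&\ell_d&\ell_e&\ell_a+\ell_d+\ell_e&\ell_a+\ell_b+\ell_c-1
\end{array}
\]
The vertices $x,y$ are the \emph{inputs} and $b,c$ are the \emph{outputs}. These four \emph{terminals} lie on the outer face in the cyclic order $x,y,c,b$. Thus $x$ is opposite $c$ and $y$ is opposite $b$. Opposite terminals are at distance three in the gadget.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9]
\coordinate (a) at (0.5,0); \coordinate (b) at (2,-1); \coordinate (c) at (2,1);
\coordinate (d) at (-1,-1); \coordinate (e) at (-1,1); \coordinate (z) at (-2.2,0);
\coordinate (x) at (-2.2,-2); \coordinate (y) at (-2.2,2);
\draw[gray!45,line width=5pt] (a)--(b) (a)--(c) (a)--(d) (a)--(e) (b)--(c) (d)--(e);
\draw (a)--(b) (a)--(c) (a)--(d) (a)--(e) (b)--(d) (c)--(e) (z)--(d) (z)--(e)
      (x)--(b) (x)--(d) (x)--(z) (y)--(c) (y)--(e) (y)--(z);
\foreach \v in {a,b,c,d,e,x,y,z} \fill (\v) circle (2.5pt);
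\node[above=4pt] at (a) {$a$}; \node[right=3pt] at (b) {$b$}; \node[right=3pt] at (c) {$c$};
\node[below=2pt] at (d) {$d$}; \node[above=2pt] at (e) {$e$}; \node[left=2pt] at (z) {$z$};
\node[left=2pt] at (x) {$x$}; \node[left=2pt] at (y) {$y$};
\end{tikzpicture}
\caption{The crossing gadget. Black lines are edges and grey bands are sets of fillers.}\label{fig:gadget}
\end{figure}

\begin{lemma}\label{le:cross}
Every $L(p,1)$-labelling $f$ of span $k$ of a graph containing the gadget satisfies $f(x)=f(c)$, $f(y)=f(b)$ and $|f(b)-f(c)|\ge s$.
\end{lemma}

\begin{proof}
Let $X_1$ consist of $S$ and the fillers on $ab$, $ac$ and $bc$. Let $X_2$ consist of $S$, $z$ and the fillers on $ad$, $ae$ and $de$. Each set has $n$ vertices. The closed neighbourhood of each vertex of $X_1$ contains two of $a,b,c$, and that of each vertex of $X_2$ contains two of $a,d,e$. So within each set all distances are at most two, and every label appears on both sets.

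Let $v_1\in X_1$ and $v_2\in X_2$ have the label $f(x)$. Since $x$ is adjacent to $b$ and $d$, we have $v_1\notin N[b]$ and $v_2\notin N[d]$. Hence $v_1$ is $c$, $e$ or an $ac$-filler, and $v_2$ is $c$, $e$ or an $ae$-filler. All these vertices are adjacent to $a$, so $v_1=v_2\in\{c,e\}$. As $x$ and $e$ have the common neighbour $z$, we obtain $f(x)=f(c)$. In the same way $f(y)=f(b)$.

Since $y$ is adjacent to $c$, it follows that $|f(b)-f(c)|\ge p$. If this difference were at most $2p-2$, then some label strictly between $f(b)$ and $f(c)$ would differ from both by less than $p$. That label appears on $X_1\setminus\{b,c\}$. This is impossible, because each vertex of this set is adjacent to $b$ or $c$.
\end{proof}

\subsection{The reduction}

We reduce from 3-colourability of planar graphs, which is NP-complete~\cite{GJS}. Let $P$ be a plane graph and put $m=\lfloor k/s\rfloor+1$.

Following Ehrlich, Even and Tarjan~\cite{EET}, draw a simple open curve around each vertex of $P$ and its half-edges, so that two curves cross if and only if their vertices are adjacent. Draw one more simple curve that crosses all of these. Replace it by $m-3$ parallel copies, and reverse their order near one end so that any two of them cross. We call all these curves \emph{long}. They can be drawn with polynomially many crossings, all of them transversal and with no three curves through a point. The long curves can be coloured with $m$ colours, so that crossing curves get different colours, if and only if $P$ is 3-colourable.

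Between any two consecutive crossings on a long curve, add a \emph{short} curve that crosses it once and meets nothing else. Orient all the curves. Replace each crossing by a copy of the gadget, reflected if necessary, so that each of the two curves enters at an input and leaves at the opposite output. Along each curve, identify the output of each gadget with the input of the next. Call the resulting planar graph $G$.

An output has three skeleton neighbours in its own gadget and at most three in the next. So each $u\in S$ has degree at most $(n-5-\ell_u)+6$, and the other vertices that do not lie in any set $S$ have degree at most four. Hence $G$ has maximum degree less than $\frac45k+4$.

\begin{lemma}\label{le:reduction}
The graph $G$ has an $L(p,1)$-labelling of span $k$ if and only if $P$ is 3-colourable.
\end{lemma}

\begin{proof}
Let $f$ be such a labelling. By Lemma~\ref{le:cross}, all terminals on a curve have the same label, and the labels of crossing curves differ by at least $s$. So $\lfloor f/s\rfloor$ colours the long curves properly with $m$ colours, and $P$ is 3-colourable.

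Conversely, suppose that the long curves are properly coloured with $0,\dots,m-1$. Let $G_0$ be the union of the skeletons, which has maximum degree at most six. We first label $G_0$ and then the fillers.

Call the terminals on long curves \emph{wire vertices}. Give each of them $s$ times the colour of its curve. We claim that two wire vertices within distance two in $G_0$ lie on crossing curves. If a path of length at most two joins them inside one gadget, this holds because opposite terminals are at distance three there. Otherwise the middle vertex of the path is shared by two gadgets, one of which belongs to a short curve. In that gadget the middle vertex has no neighbour that is a wire vertex, so this case cannot occur.

Label the other vertices of $G_0$ greedily. The two terminals of a short curve are treated together and receive the same label. Apart from this, each new label must differ by at least $s$ from all labels within distance four in $G_0$. At most $936$ other vertices lie within distance four of a vertex, so each step excludes at most $2\cdot936\cdot4p<n$ labels. We obtain an $L(p,1)$-labelling $f$ of $G_0$ with $f(x)=f(c)$ and $f(y)=f(b)$ in every gadget. Adding the fillers brings no new pair of vertices of $G_0$ within distance two.

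Now fix a gadget. Let $U$ consist of $S$, $z$ and the neighbours of $b$ and $c$ outside the gadget. The outside neighbours of $b$ are distinct from those of $c$, and any two vertices of $U$ are within distance four in $G_0$. The set $U$ does not contain both terminals of any short curve. It contains at most two wire vertices, and if it contains two then they lie on crossing curves. Hence the labels on $U$ differ pairwise by at least $s=2p-1$.

For $u\in S$, let $Z_u$ consist of the labels on the neighbours of $u$ outside the gadget, together with the labels $\alpha$ such that $0<|\alpha-f(u)|<p$. By the previous paragraph, these five sets are disjoint and contain no label of $S\cup\{z\}$. Each has at most $2p+1<\ell_u$ elements. So the $n-5$ labels not used on $S$ can be partitioned into sets $L_u\supseteq Z_u$ with $|L_u|=\ell_u$ and $f(z)\in L_a$. Label the fillers bijectively as follows.
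\[
\begin{array}{c|cccccc}
\text{pair}&ac&ab&ae&ad&bc&de\\\hline
\text{labels}&L_b&L_c&L_d&L_e&L_a\cup L_d\cup L_e&(L_a\cup L_b\cup L_c)\setminus\{f(z)\}
\end{array}
\]

For each $u\in S$, the fillers adjacent to $u$ all belong to this gadget and have different labels. None of these labels lies in $L_u$ or appears on $S$. If $u$ is $d$ or $e$, then none of them is $f(z)$. Recall also that the labels of $x$ and $y$ appear on $S$. So the label of each filler adjacent to $u$ differs from every other label on $N[u]$, and differs from $f(u)$ by at least $p$. These are all the constraints that involve fillers. Doing this in every gadget completes the labelling.
\end{proof}

The graph $G$ can be constructed in polynomial time, and its maximum degree is at most $\Delta$ whenever $k\le\frac54\Delta-5$. Problem~\ref{pro:main} clearly belongs to NP. Lemma~\ref{le:reduction} and Theorem~\ref{th:poly} with $t=3$ therefore give our main theorem.

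\begin{theorem}\label{th:main}
There is an absolute constant $C$ such that Problem~\ref{pro:main} is solvable in polynomial time if $k\ge\frac54\Delta+Cp$, and is NP-complete if $8000p\le k\le\frac54\Delta-5$. The same holds, with $C$ depending on the surface, for the graphs on any fixed surface.
\end{theorem}

\end{document}
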